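\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Prob}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\title{The one-arm exponent directly from Cardy's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The value $5/48$ of the one-arm exponent for critical site percolation on
the triangular lattice is deduced from Cardy's formula by an induction over
lattice domains, without SLE and without a scaling limit of curves or
clusters.
\end{abstract}

\section{Introduction}

Let each site of the triangular lattice be open or closed according to an
independent fair coin. Write $0\leftrightarrow C_R$ if an open path starts at
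the origin and reaches the circle $C_R=\{|z|=R\}$. We give a short proof of
the following theorem of Lawler, Schramm and Werner~\cite{LSW}.

\begin{theorem}\label{t.main}
As $R\to\infty$,
$$
\Prob[0\leftrightarrow C_R]=R^{-5/48+o(1)}.
$$
\end{theorem}

The value had been predicted by physicists; see the references
in~\cite{LSW}. The original proof starts from a description of the scaling
limit of the boundary clusters by nested copies of Schramm's
$\mathrm{SLE}_6$~\cite{S}. It passes from chordal to radial SLE, derives a
parabolic equation, and obtains a Neumann boundary condition from a
half-plane three-arm estimate. It then applies a maximum principle and
transfers the result to the lattice. The accounts in~\cite{SW,W,BD} also go
through $\mathrm{SLE}_6$. Another route combines the full scaling limit of
Camia and Newman~\cite{CN2} with the law of the conformal radius computed by
Schramm, Sheffield and Wilson~\cite{SSW}. All these arguments rest on Cardy's
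formula~\cite{C}, proved by Smirnov~\cite{Sm1}, by way of a convergence
theorem for interfaces. This intermediate step is substantial. Camia and
Newman~\cite{CN1} point out that even their convergence theorem for the
chordal interface does not appear to suffice, by itself, for~\cite{LSW}.

The proof below uses two facts about percolation: Cardy's formula and the
Russo--Seymour--Welsh (RSW) bound. We consider the probability that the
origin is joined to a boundary arc of a lattice domain, and compare it with
an explicit function by induction on the number of sites. When the harmonic
measure of the arc is not close to $0$ or $1$, we reveal some sites near one
of its ends, and Cardy's formula tells us how the explicit function changes
on average. Very short arcs are handled by RSW. For very long arcs, a
pigeonhole inequality (Lemma~\ref{l.long}) takes the place of the Neumann
condition.

Several ingredients are borrowed. The use of the conformal radius and the
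harmonic measure of an arc as variables, the operator $L$ below, its
eigenfunction $\sin^{1/3}(\theta/4)$ and the idea of a comparison argument
are all from~\cite{LSW}. Reading two moments off a martingale over a short
exploration is the method of~\cite{LSW2}, used for percolation
in~\cite{Sm2,W}. Testing a discrete scheme against smooth strict sub- and
supersolutions is standard in numerical analysis; see~\cite{BS}. What seems
to be new is the treatment of long arcs, and the observation that the whole
comparison can then be carried out on the lattice.

In~\cite{LSW}, Theorem~\ref{t.main} is derived from an estimate in the
scaling limit. That estimate can be recovered afterwards, as we check in
Section~\ref{s.limit}. Let $\U$ be the unit disc. Let $Q$ be the limit in law,
for the Hausdorff metric and as the mesh tends to zero, of the union of
$\p\U$ with the open clusters in $\overline\U$ that touch it. The existence
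of $Q$ is needed only for the next statement, and is taken for granted here
as it is in~\cite{LSW}.

\begin{theorem}\label{t.limit}
The ratio $\Prob[\dist(0,Q)<s]/s^{5/48}$ is bounded away from $0$ and
$\infty$ for $s\in(0,1/2)$.
\end{theorem}

The results of~\cite{LSW} on $\mathrm{SLE}_\kappa$ and on the backbone
exponent are not considered here. We assume familiarity with RSW
theory~\cite{G}, and with Koebe's theorems and Beurling's
estimate~\cite{L,P}.

\section{The exploration}

We identify the sites with the closed hexagons of the dual tiling, adjacent
centres being at distance $1$. A \emph{domain} is a Jordan domain $D\ni0$
which is the interior of a finite union of hexagons. An example is the domain
$\Lambda_m$ formed by the sites within graph distance $m$ of the origin. An
\emph{arc} is a set of consecutive edges of $\p D$, possibly none or all of
them, and $[x,y]$ is the counterclockwise arc from the vertex $x$ to the
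vertex $y$. A path of hexagons of $D$ \emph{reaches} an arc if its last
hexagon has an edge in that arc. Set
$$
h(D,A):=\Prob[\text{an open path in $D$ from the origin reaches }A],
\qquad h(D):=h(D,\p D).
$$

The \emph{angle} $\theta_D(A)$ of an arc is $2\pi$ times its harmonic measure
in $D$ seen from $0$. Let $r=r(D)$ be the conformal radius of $D$ about $0$,
so that $r/4\le\dist(0,\p D)\le r$. Beurling's estimate gives an absolute
constant $K$ such that Brownian motion started at $0$ and stopped on $\p D$
satisfies
\begin{align}
\Prob[\text{it hits }H]&\le\eta/2\pi,
 \qquad\text{where }\eta=\eta(D):=Kr^{-1/2},\label{e.near}\\
\Prob[\text{it hits }C_{Mr}]&\le KM^{-1/2},\label{e.far}
\end{align}
for every hexagon $H$ touching $\p D$ and every $M\ge1$. In particular, each
boundary edge has angle at most $\eta$.

We use RSW in the following form: the probability of an open crossing of an
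annulus with inner radius at least $1$ tends to $0$, uniformly, as the ratio
of the radii tends to infinity. We use Cardy's formula in the next form,
where $G$ is defined on $[0,1]$ by
$$
G(\chi):=\int_0^\chi\bigl(y(1-y)\bigr)^{-2/3}dy\Big/
\int_0^1\bigl(y(1-y)\bigr)^{-2/3}dy .
$$

\begin{theorem}[Smirnov]\label{t.cardy}
For every $\eps>0$, the following holds for all domains $D$ with $r(D)$ large
enough. Let the vertices $a,x_1,x_2,x_3$, in counterclockwise order, divide
$\p D$ into four arcs of angle at least $\eps$, and put
$c_j:=\cot\bigl(\theta_D([a,x_j])/2\bigr)$. Then the probability that an open
path in $D$ joins $[a,x_1]$ to $[x_2,x_3]$ is within $\eps$ of $G(\chi)$,
where $\chi:=(c_2-c_3)/(c_1-c_3)$.
\end{theorem}

A short proof of Smirnov's theorem for general domains is given by
Khristoforov and Smirnov~\cite{KS}. They state it for convergent sequences of
bounded domains; the appendix contains the routine passage to the uniform
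statement above.

\medskip

We now describe one step of the exploration. Let $a$ be a vertex of $\p D$,
and let $H$ be the hexagon of $D$ containing the boundary edge that leaves
$a$ counterclockwise. Suppose that $0\notin H$, and let $D_1$ be the component
of $D\setminus H$ containing $0$. Since $H$ has an edge on $\p D$, the set
$\p H\cap D$ consists of crosscuts of $D$, each cutting off one component of
$D\setminus H$. Hence $D_1$ is a domain, and $\p D_1$ is obtained from $\p D$
by replacing an arc $[u,v]$, which contains the edge leaving $a$, with a
single crosscut $\sigma\subset\p H$. Reveal the state of $H$, and set
$$
a_1:=u\quad\text{if $H$ is open},\qquad\qquad
a_1:=v\quad\text{if $H$ is closed}.
$$
A path in $D$ can leave $D_1$ only by entering $H$. So, for every vertex $x$
of $\p D$ not on $[u,v]$ and every hexagon $H'$ of $D_1$,
\begin{equation}\label{e.markov}
H'\leftrightarrow[a,x]\text{ in }D
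\quad\Longleftrightarrow\quad
H'\leftrightarrow[a_1,x]\text{ in }D_1 ,
\end{equation}
where $\leftrightarrow$ denotes connection by an open path. The effect of the
step on angles is given by a deterministic lemma, a one-step form of
Loewner's equation.

\begin{lemma}\label{l.step}
Let $J\subset(0,2\pi)$ be a nondegenerate compact interval, let $r(D)$ be
large, and put $\tau:=\log\bigl(r(D)/r(D_1)\bigr)\ge0$. Then $\tau=O(\eta)$,
and there is a number $\omega=O(\eta)$ with the following property. Every
vertex $x$ with $\theta:=\theta_D([a,x])\in J$ lies off $[u,v]$, and
$\theta':=\theta_{D_1}([a_1,x])$ satisfies
\begin{equation}\label{e.step}
\theta'=\theta-\omega+\tau\bigl(\cot(\theta/2)+O(\eta)\bigr).
\end{equation}
The constants depend only on $J$.
\end{lemma}

\begin{proof}
A Brownian path that avoids $H$ leaves $D$ and $D_1$ at the same point.
By~\eqref{e.near}, therefore, $\theta_D([u,v])\le\eta$, so that $x$ lies off
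$[u,v]$. For the same reason, $\theta_{D_1}(\sigma)\le\eta$ and
$|\theta'-\theta|\le\eta$.

Let $\phi:D\to\U$ and $\phi_1:D_1\to\U$ be the conformal maps fixing $0$ with
$\phi(a)=\phi_1(a_1)=1$, and let $g:=\phi\circ\phi_1^{-1}$. The function
$g(z)/z$ is continuous and nonzero on $\overline\U$. Its modulus is $1$ on
$\p\U\setminus\phi_1(\sigma)$, and $e^{-\tau}$ at $0$. Schwarz's integral
formula gives
$$
\log\frac{g(z)}z=i\omega-\int\frac{e^{is}+z}{e^{is}-z}\,\mu(ds),
\qquad\mu(ds):=-\log|g(e^{is})|\,\frac{ds}{2\pi},
$$
where $\omega$ is real and $\mu$ is a positive measure of mass $\tau$ carried
by $[-\eta,\eta]$. As $\dist(0,\sigma)\ge r/5$, Koebe's growth theorem bounds
$|\phi|$ from below on $\sigma$. So $\mu$ has bounded density, and
$\tau=O(\eta)$.

We have $g(e^{i\theta'})=e^{i\theta}$. Taking imaginary parts on the
connected set $\p\U\setminus\phi_1(\sigma)$, with a suitable branch of the
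logarithm, we get
$$
\theta-\theta'=\omega-\int\cot\frac{\theta'-s}2\,\mu(ds).
$$
This proves~\eqref{e.step}, which in turn gives $\omega=O(\eta)$.
\end{proof}

For a real number $\alpha$ and a function $F$ on $[0,2\pi]$ that is smooth in
$(0,2\pi)$, write
$$
LF:=3F''+\cot(\theta/2)\,F',\qquad
\Phi(D,A):=r(D)^{-\alpha}\,F\bigl(\theta_D(A)\bigr).
$$

\begin{lemma}\label{l.explore}
Suppose that $LF+\alpha F$ has no zero in a compact interval
$J\subset(0,2\pi)$. There is an $r_0$ such that, if $r(D)\ge r_0$ and
$\theta_D(A)\in J$, then there is a random domain $D'\subsetneq D$ with an arc
$A'$ for which
$$
\E\,h(D',A')=h(D,A),
$$
while $\E\,\Phi(D',A')-\Phi(D,A)$ has the sign of $LF+\alpha F$ on $J$.
\end{lemma}

\begin{proof}
We take $\rho>0$ small, and then $r_0$ so large that every domain of
conformal radius at least $r_0/2$ has $\eta\le\rho^3$ and satisfies
Theorem~\ref{t.cardy} with $\eps=\rho^3$. The constants in $O(\cdot)$ depend
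only on $J$, $F$ and $\alpha$.

Write $A=[a,b]$. Mark the vertex $b$ and four vertices $z_k$, $k=-1,0,1,2$,
such that $\cot\bigl(\theta_D([a,z_k])/2\bigr)=k+O(\rho^3)$. Iterate the
exploration step from $(D,a)$ to obtain $(D_n,a_n)$. Let $t_n$ and $w_n$ be
the sums of the numbers $\tau$ and $\omega$ over the first $n$ steps, and stop
at the first time $N$ such that
$$
t_N+w_N^2\ge\rho^2 .
$$
Apply Lemma~\ref{l.step} in a fixed compact interval whose interior contains
$J$ and the four angles with $\cot(\theta/2)=k$. By induction on $n\le N$, we
have $t_n+w_n^2\le2\rho^2$ and $r(D_n)\ge r(D)/2$, and each marked vertex $x$
lies on $\p D_n$, with $\theta_{D_n}([a_n,x])=\theta_D([a,x])+O(\rho)$. So the
lemma applies at every step. Also $N$ is finite, because each step removes a
hexagon.

Put $D':=D_N$, $A':=[a_N,b]$, $t:=t_N=O(\rho^2)$ and $w:=w_N=O(\rho)$.
Summing~\eqref{e.step}, we see that a marked vertex with initial angle
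$\theta$ has final angle
\begin{equation}\label{e.sum}
\theta-w+t\cot(\theta/2)+O(\rho^3).
\end{equation}
No hexagon of $D'$ has been revealed. Hence~\eqref{e.markov} gives
$\E\,h(D',A')=h(D,A)$. It also shows that, for $j\in\{0,1\}$, the probability
of a crossing from $[a,z_{j+1}]$ to $[z_j,z_{j-1}]$ in $D$ is the expectation
of the probability of a crossing from $[a_N,z_{j+1}]$ to $[z_j,z_{j-1}]$ in
$D'$.

We evaluate these two crossing probabilities by Theorem~\ref{t.cardy}. In
$D$, the ratio $\chi$ is $1/2+O(\rho^3)$. By~\eqref{e.sum} and Taylor's
formula, the cotangent associated with $z_k$ in $D'$ is
$$
y_k=k+(1+k^2)\Bigl(\frac w2+k\,\frac{w^2-2t}4\Bigr)+O(\rho^3).
$$
Therefore
\begin{align*}
y_{j+1}-2y_j+y_{j-1}&=w+\tfrac32\,j\,(w^2-2t)+O(\rho^3),\\
y_{j+1}-y_{j-1}&=2(1+jw)+O(\rho^2),
\end{align*}
and the ratio $\chi'$ in $D'$ satisfies
$$
\chi'-\frac12=-\frac{y_{j+1}-2y_j+y_{j-1}}{2(y_{j+1}-y_{j-1})}
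=-\frac14\Bigl(w+\frac j2\,(w^2-6t)\Bigr)+O(\rho^3).
$$
Now $\E\,G(\chi')=G(1/2)+O(\rho^3)$, while $G'(1/2)\ne0$ and $G''(1/2)=0$. So
$\E[\chi'-1/2]=O(\rho^3)$. Taking $j=0$ and then $j=1$, we find
\begin{equation}\label{e.moments}
\E[w]=O(\rho^3),\qquad \E[w^2]=6\,\E[t]+O(\rho^3).
\end{equation}
Since $t+w^2\ge\rho^2$, it follows that $\E[t]\ge\rho^2/8$.

Finally, let $\theta=\theta_D(A)$. We have $r(D')=e^{-t}r(D)$, so Taylor's
formula, \eqref{e.sum} and~\eqref{e.moments} give
$$
r(D)^\alpha\bigl(\E\,\Phi(D',A')-\Phi(D,A)\bigr)
=\E[t]\,(LF+\alpha F)(\theta)+O(\rho^3).
$$
For small $\rho$, the first term on the right determines the sign.
\end{proof}

\section{The discrete exponent}

Lemma~\ref{l.explore} does not cover arcs with angle close to $2\pi$ or to
$0$. For these, two crude bounds are enough.

\begin{lemma}\label{l.long}
If $\p D$ is partitioned into arcs $I_1,\dots,I_n$, then for some $j$,
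$$
h(D,\p D\setminus I_j)\ge(1-1/n)\,h(D).
$$
\end{lemma}

\begin{proof}
The difference $h(D)-h(D,\p D\setminus I_j)$ is the probability that the
origin is joined to $I_j$ and to none of the other arcs. These $n$ events are
disjoint, and their union has probability at most $h(D)$.
\end{proof}

\begin{lemma}\label{l.short}
For every $\eps>0$ there is a $\theta_0>0$ such that, if
$\theta_D(A)\le\theta_0$ and $r=r(D)\ge1/\theta_0$, then
$$
h(D,A)\le\eps\,h(\Lambda_m),\qquad m:=\lfloor r/10\rfloor .
$$
\end{lemma}

\begin{proof}
We may assume that $A$ is nonempty. We first separate $A$ from the origin by
a short crosscut, using Wolff's length--area argument. Let
$\psi:\U\to r^{-1}D$ be conformal, with $\psi(0)=0$ and $r\psi(1)$ an endpoint
of $A$. Let $\ell(s)$ be the spherical length of
$\gamma_s:=\psi(\U\cap\{|z-1|=s\})$. The sphere has area $4\pi$, so the
Cauchy--Schwarz inequality gives $\int_0^{1}\ell(s)^2\,ds/s\le4\pi^2$. Thus
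there is an $s\in(\theta_0,1/2)$ with
$$
\ell(s)^2\le\frac{4\pi^2}{\log\bigl(1/(2\theta_0)\bigr)} .
$$
The crosscut $r\gamma_s$ separates $A$ from $r\psi(\U/2)$, which contains the
disc $\{|z|<r/8\}$ by Koebe's theorem. Let $x$ be an endpoint of $r\gamma_s$,
so that $|x|\ge r/4$. Given a large $M$, if $\theta_0$ is small enough, then
$r\gamma_s$ lies either outside $C_{Mr}$ or within distance $r/M$ of $x$.

An open path from the origin to $A$ begins with an open path in $\Lambda_m$
that reaches $\p\Lambda_m$. After its last visit to $\Lambda_m$, it travels
from $\{|z|<r/8\}$ to $r\gamma_s$. In doing so it crosses the annulus
$\{r/8<|z|<Mr\}$ in the first case, and $\{r/M<|z-x|<r/8\}$ in the second. The
existence of such a crossing outside $\Lambda_m$ is independent of the sites
of $\Lambda_m$, and by RSW it has probability at most $\eps$ when $M$ is
large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}]
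Let $f_q(\theta):=\sin^q(\theta/4)$. Differentiating, and using
$2\cot(\theta/2)=\cot(\theta/4)-\tan(\theta/4)$, we get
\begin{equation}\label{e.Lf}
Lf_q=\Bigl(\frac{q(3q-1)}{16}\,\cot^2(\theta/4)-\frac{5q}{16}\Bigr)f_q .
\end{equation}
In particular, $f_{1/3}$ is an eigenfunction of $L$ with eigenvalue $-5/48$.
So is $\cos^{1/3}(\theta/4)$, since $L$ is invariant under
$\theta\mapsto2\pi-\theta$.

Fix $\alpha\in(0,1/2)$ with $\alpha\ne5/48$, and choose $q$ strictly between
$1/3$ and $16\alpha/5$. Then $q(3q-1)$ and $\alpha-5q/16$ both have the sign of
$\alpha-5/48$. Moreover $\bigl(1+\cot^2(\theta/4)\bigr)f_q=f_{q-2}\ge1$, as
$q<2$. By~\eqref{e.Lf}, the function $Lf_q+\alpha f_q$ has the sign of
$\alpha-5/48$ and is bounded away from zero on $(0,2\pi)$. Define
$$
F(\theta):=\sin^q(\theta/4)+\delta\bigl(2-\cos^{1/3}(\theta/4)\bigr),
$$
with $\delta>0$ if $\alpha<5/48$ and $\delta<0$ if $\alpha>5/48$. The operator
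$L+\alpha$ maps $2-\cos^{1/3}(\theta/4)$ to a bounded function. We can
therefore fix $|\delta|<1/2$ so small that $LF+\alpha F$ has the sign of
$\alpha-5/48$ throughout $(0,2\pi)$. Note that $F(0)=\delta$, that
$F(2\pi)>0$, and that
\begin{equation}\label{e.steep}
F(2\pi)-F(2\pi-s)\sim\delta\,(s/4)^{1/3},\qquad s\downarrow0 .
\end{equation}

\medskip\noindent\emph{Upper bound.}
Let $\alpha<5/48$, so that $F$ is positive and increasing. We show that there
is a constant $C$ such that
\begin{equation}\label{e.upper}
h(D,A)\le C\,\Phi(D,A)\qquad\text{for all $D$ and $A$.}
\end{equation}
By~\eqref{e.steep}, we can fix $n$ such that $\theta_*:=2\pi(1-1/n)$ satisfies
$F(\theta_*)<(1-1/n)F(2\pi)$. Then fix $\theta_1\in(\theta_*,2\pi)$ with
$$
F(\theta_*)<(1-1/n)\,F(\theta_1).
$$
Take $\theta_0<\theta_*$ from Lemma~\ref{l.short} with
$\eps:=F(0)/(5F(2\pi))$, and let $J:=[\theta_0,\theta_1]$. Let $r_0$ be large
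in terms of these choices, and put $C:=r_0^\alpha/F(0)$.

We use induction on the number of hexagons of $D$. If $r=r(D)\le r_0$,
then~\eqref{e.upper} holds because $h\le1$. Suppose that $r>r_0$, and write
$\theta=\theta_D(A)$.

If $\theta\in J$, then Lemma~\ref{l.explore} and the induction hypothesis give
$$
h(D,A)=\E\,h(D',A')\le C\,\E\,\Phi(D',A')\le C\,\Phi(D,A).
$$

If $\theta>\theta_1$, partition $\p D$ into $n$ arcs of angle
$2\pi/n+O(\eta)$, and let $A_*=\p D\setminus I_j$ be given by
Lemma~\ref{l.long}. Its angle is $\theta_*+O(\eta)$. As $r_0$ is large, this
angle lies in $J$, and $F(\theta_D(A_*))\le(1-1/n)F(\theta_1)$. By the case
just treated,
$$
h(D,A)\le h(D)\le\frac{h(D,A_*)}{1-1/n}\le C\,r^{-\alpha}F(\theta_1)
\le C\,\Phi(D,A).
$$

If $\theta<\theta_0$, use Lemma~\ref{l.short}. The domain $\Lambda_m$ is
strictly contained in $D$ and has conformal radius at least $r/25$. By the
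induction hypothesis, and since $25^\alpha\le5$,
$$
h(D,A)\le\eps\,C\,(r/25)^{-\alpha}F(2\pi)\le C\,r^{-\alpha}F(0)
\le C\,\Phi(D,A).
$$
This proves~\eqref{e.upper}.

\medskip\noindent\emph{Lower bound.}
Let $\alpha>5/48$. We show that there is a constant $c>0$ such that
\begin{equation}\label{e.lower}
h(D,A)\ge c\,\Phi(D,A)\qquad\text{for all $D$ and $A$.}
\end{equation}
Now $F(0)=\delta<0$. Using also~\eqref{e.steep}, we can fix
$0<\theta_0<\theta_*<\theta_1<2\pi$ such that
$$
F\le0\ \text{ on }[0,\theta_0],\qquad
F(\theta_*)>\max_{[\theta_1,2\pi]}F .
$$
Again let $J:=[\theta_0,\theta_1]$ and let $r_0$ be large. There is nothing to
prove unless $\theta=\theta_D(A)\ge\theta_0$.

Suppose first that $r(D)\le r_0$. By~\eqref{e.far}, there is an $M$ depending
only on $\theta_0$ such that Brownian motion has a positive probability of
leaving $D$ through $A$ before it hits $C_{Mr_0}$. So some path of boundedly
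many hexagons of $D$ leads from the origin to $A$, and $h(D,A)$ is bounded
away from zero. We choose $c$ so that~\eqref{e.lower} holds for all these
domains.

For $r(D)>r_0$ we use the same induction. If $\theta\in J$, then
$$
h(D,A)=\E\,h(D',A')\ge c\,\E\,\Phi(D',A')\ge c\,\Phi(D,A).
$$
If $\theta>\theta_1$, choose an arc $A_*\subset A$ of angle
$\theta_*+O(\eta)$. By the case just treated,
$$
h(D,A)\ge h(D,A_*)\ge c\,\Phi(D,A_*)\ge c\,\Phi(D,A).
$$
This proves~\eqref{e.lower}.

\medskip
Apply~\eqref{e.upper} and~\eqref{e.lower} with $D=\Lambda_m$ and $A=\p D$.
Since $r(\Lambda_m)$ is comparable to $m$ and $\alpha$ can be taken
arbitrarily close to $5/48$, we obtain $h(\Lambda_m)=m^{-5/48+o(1)}$. The
theorem follows, because for large $R$
$$
h(\Lambda_{\lceil2R\rceil})\le\Prob[0\leftrightarrow C_R]
\le h(\Lambda_{\lfloor R/2\rfloor}).
$$
\end{proof}

\section{The scaling limit exponent}\label{s.limit}

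Here we use the gluing argument of~\cite[Section~3]{LSW} in the opposite
direction.

\begin{proof}[Proof of Theorem~\ref{t.limit}]
Let $u(s):=\Prob[\dist(0,Q)<s]$, and let $p(R_1,R_2)$ be the probability that
an open path joins $C_{R_1}$ to $C_{R_2}$. The definition of $Q$ gives
$$
u(s/2)\le\liminf_{R\to\infty}p(sR,R)\le\limsup_{R\to\infty}p(sR,R)\le u(2s).
$$
Fix $s<1/8$ and put $R_j:=s^{-j}$. By Theorem~\ref{t.main},
$\Prob[0\leftrightarrow C_{R_k}]^{1/k}\to s^{5/48}$ as $k\to\infty$. On the
other hand, for an absolute constant $c>0$,
$$
\Prob[0\leftrightarrow C_{2R_1}]\prod_{j=1}^{k-1}c\,p(R_j,2R_{j+1})
\le\Prob[0\leftrightarrow C_{R_k}]
\le\prod_{j=1}^{k-1}p(2R_j,R_{j+1}).
$$
The right inequality holds by independence. For the left one, join the
crossings by open circuits between $C_{R_j}$ and $C_{2R_j}$, and use RSW and
Harris' inequality. Taking $k$th roots and letting $k\to\infty$ yields
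$c\,u(s/4)\le s^{5/48}\le u(4s)$. As $u$ is nondecreasing and at most $1$, the
theorem follows.
\end{proof}

\appendix
\section{Appendix: uniformity in Cardy's formula}

The result we cite is~\cite[Theorem~1]{KS}, which says the following.
\emph{Consider simply connected unions of hexagons, with mesh tending to zero,
that lie in a fixed bounded set and have four marked boundary points each.
Suppose that they converge in the Carath\'eodory sense, together with their
marked points, to a simply connected domain with four distinct marked prime
ends. Then the crossing probabilities converge to $G(\chi)$, where $\chi$ is
the cross-ratio of the limit.} The convergence hypothesis means that suitable
conformal maps from $\U$ onto the domains converge locally uniformly, and that
the preimages of the marked points converge. In~\cite{KS} the limit is written
in terms of the conformal map onto an equilateral triangle, of which $G$ is
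the Schwarz--Christoffel form. The marked points there are midpoints of edges,
but removing half an edge from each end of our arcs does not change the
crossing event.

\begin{proof}[Proof of Theorem~\ref{t.cardy}]
First fix $M$ and consider only domains contained in $\{|z|<Mr(D)\}$. A
sequence of counterexamples with $r(D)\to\infty$ would have, by Montel's and
Hurwitz's theorems, a subsequence along which the four angles converge and the
normalized conformal maps $\U\to r(D)^{-1}D$ converge to a conformal map. This
contradicts the cited result.

For a general $D$, let $M$ be large, let $m:=\lceil Mr\rceil$, and let $D^*$ be
the component of $D\cap\Lambda_m$ containing $0$. This is a domain with
$r(D^*)\ge r/4$, so the first case applies to it. The edges common to $\p D$
and $\p D^*$ occur in the same cyclic order on both. Divide $\p D^*$ into four
arcs that agree with the four given arcs on these edges. By~\eqref{e.far},
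corresponding angles differ by $O(M^{-1/2})$. So for large $M$ the new angles
are at least $\eps/2$, and $G(\chi)$ changes by at most $\eps/3$.

A crossing of either domain separates the two remaining arcs from each other,
so the stopped Brownian motion hits it with probability at least $\eps/4\pi$.
By~\eqref{e.far}, the crossing contains a hexagon of $D^*$ that meets
$\{|z|\le M_0r\}$, where $M_0$ depends only on $\eps$. Hence the crossing
events in $D$ and $D^*$ coincide unless an open path joins this disc to
$\p\Lambda_m$. By RSW, this has probability at most $\eps/3$ when $M$ is
large. It remains to apply the first case to $D^*$ with $\eps/3$ in place of
$\eps$.
\end{proof}

\end{document}
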